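\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{{\mathbb F}}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\K{\mathcal K}
\def\PP{\mathcal P}
\def\LL{\mathcal L}
\def\T{\mathcal S}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Bounds for the generic length of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for fixed $g\ge2$, a generic $g$-tuple in a central simple Lie algebra of dimension $d$ and characteristic zero has length $\log_g d+\Theta(\log\log d)$. In particular, almost every pair of elements of $\mathfrak{su}(n)$ spans this algebra by commutators of length $(2+o(1))\log_2 n$, and no pair does asymptotically better. This settles the Lie algebra version of the generic quantum Wielandt inequality, for which Jia and Capel had given numerical evidence. The same estimate holds for every term of the characteristic sequence of a generic tuple. The proof uses linear algebra only.
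\end{abstract}

\section{Introduction}

Throughout, $\F$ is a field of characteristic zero, $\A$ is a Lie algebra over $\F$ of finite dimension $d$, and $g\ge 2$ is an integer. Let $\T=(x_1,\ldots,x_g)$ be a tuple of elements of $\A$. A {\em word} in $\T$ is an iterated commutator of its entries, with any arrangement of brackets. Its {\em length} is the number of entries used, counted with repetitions. We write $\LL_k(\T)$ for the span of the words of length at most $k$, and put $\LL_0(\T)=0$.

\begin{definition}
The {\em length} $l(\T)$ is the least $k$ with $\LL_k(\T)=\A$. It is infinite if $\T$ does not generate $\A$.
\end{definition}

\begin{definition}
The {\em generic length} of $\A$ is $l_g(\A)=\min\{l(\T):\T\in\A^g\}$.
\end{definition}

The name is justified by Lemma \ref{generic}: the minimum is attained on a non-empty Zariski open subset of $\A^g$. Over the reals it is therefore attained by almost every tuple.

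Lengths were first studied for associative algebras. Paz \cite{Paz} asked for the largest length of a generating set of the matrix algebra $M_n(\F)$, see also \cite{Sh}. The generic length of $M_n(\F)$ is known up to an additive constant. Counting words gives the lower bound $2\log_g n-O(1)$, and Klep and \v{S}penko obtained the matching upper bound.

\begin{theorem}[\cite{KS}]\label{thKS}
For a generic $g$-tuple of $n\times n$ matrices, $n\ge2$, the associative words of length $2\lceil\log_g n\rceil$ span $M_n(\F)$.
\end{theorem}

Jia and Capel \cite{JC} deduced from this a generic form of the quantum Wielandt inequality. They then turned to Lie algebras, where the length measures how deeply the commutators of given Hamiltonians must be nested to reach every direction. Their computations for random generating systems indicate logarithmic behavior again, but they left the question open. Theorem \ref{thKS} does not answer it, because commutators span only a small part of the space of associative polynomials. The only earlier upper bound that we know is the following one, due to Guterman and Kudryavtsev, which is quadratic in $n$ for $\mathfrak{su}(n)$.

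\begin{theorem}[\cite{GK2}]
The length of any generating set of a finite-dimensional Lie algebra is at most the dimension of the algebra.
\end{theorem}

A related invariant of finite simple Lie algebras, the diameter, counts additions as well as brackets. It is studied in \cite{BJM}.

We answer the question of Jia and Capel for all central simple Lie algebras, that is, those which remain simple over the algebraic closure of $\F$. We also find the leading constant and the order of the second term. Put
\[
\lambda(i)=\log_g(1+\log_g i),\qquad i\ge1 .
\]
We prove that
\begin{equation}\label{intro}
\log_g d+\lambda(d)-4\ \le\ l_g(\A)\ \le\ \log_g d+14\,\lambda(d)+248 .
\end{equation}

We state our main theorem in terms of the characteristic sequences of Guterman and Kudryavtsev \cite{GK}. Such a sequence lists the lengths at which new linearly independent words appear. A new word is a product of two earlier new words, so every term greater than $1$ is a sum of two earlier terms. In \cite{GK} this limits how large the length can be. The proof of our upper bound ends with a similar addition of lengths. Inside $\A$ we choose a subspace of dimension $O(\sqrt d)$ which, together with its pairwise commutators, spans $\A$. We reach a small perturbation of it by words of length about $\frac12\log_g d$, and one doubling of the length then gives all of $\A$. The auxiliary tools are standard: semicontinuity of rank, and matrices whose rows and columns are indexed by words. Matrices of this kind are also used in \cite{KS}.

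Section 2 collects general properties of characteristic sequences of Lie algebras. Section 3 gives the lower bound. In Section 4 we construct modules that are generated by short words, together with their duals. Section 5 turns such modules into generating tuples of the classical Lie algebras. Section 6 contains the main theorem, its consequences for compact Lie algebras, and an example on sharpness.

\section{Characteristic sequences in the Lie case}

We use the definition from \cite{GK} in its non-unital form, see \cite{GK2}.

\begin{definition}
The {\em characteristic sequence} of $\T\in\A^g$ is $(m_1,\ldots,m_d)$, where
\[
m_i=m_i(\T)=\min\{k:\dim\LL_k(\T)\ge i\},
\]
and the minimum of the empty set is $\infty$.
\end{definition}

Thus $k$ occurs in the sequence $\dim\LL_k(\T)-\dim\LL_{k-1}(\T)$ times, and $m_d=l(\T)$. The next lemma is well known.

\begin{lemma}\label{nogap}
If $\LL_{k+1}(\T)=\LL_k(\T)$, then $\LL_j(\T)=\LL_k(\T)$ for all $j\ge k$. Consequently, $\LL_j(\T)=\LL_d(\T)$ for $j\ge d$, and $m_i(\T)\le i$ for all $i$ if $\T$ generates $\A$.
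\end{lemma}
\begin{proof}
The case $k=0$ is trivial. By the Jacobi identity, a word of length $j+1\ge2$ is a linear combination of commutators $[x_t,w]$, where $w$ is a word of length $j$. Hence $\LL_{j+1}(\T)=\LL_j(\T)+\sum_t[x_t,\LL_j(\T)]$ for $j\ge1$. So the dimensions increase strictly until they become constant.
\end{proof}

\begin{definition}
The {\em generic characteristic sequence} of $\A$ is given by $\mu_i(\A)=\min\{m_i(\T):\T\in\A^g\}$, $1\le i\le d$. In particular, $\mu_d(\A)=l_g(\A)$.
\end{definition}

\begin{lemma}\label{generic}
\begin{enumerate}
\item There is a non-zero polynomial $f$ on $\A^g$ such that $m_i(\T)=\mu_i(\A)$ for all $i$ whenever $f(\T)\ne0$.
\item The numbers $\mu_i(\A)$ do not change under extension of the field.
\item If $\B$ is a subalgebra of $\A$ and $i\le\dim\B$, then $\mu_i(\A)\le\mu_i(\B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a basis of $\A$. Let $M_k$ be the matrix whose columns are the coordinates of all words of length at most $k$. Its entries are polynomials in the coordinates of $\T$, and its rank at $\T$ is $\dim\LL_k(\T)$. Let $\rho_k$ be its rank over the field of rational functions, and let $f_k$ be a non-zero minor of order $\rho_k$. Then $\dim\LL_k(\T)\le\rho_k$ for all $\T$, with equality if $f_k(\T)\ne0$.

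By Lemma \ref{nogap} only the values $k\le d$ matter. Since $\F$ is infinite, the polynomial $f=f_1\cdots f_d$ takes non-zero values on $\A^g$. This proves Item 1 and shows that $\mu_i(\A)=\min\{k:\rho_k\ge i\}$. The ranks $\rho_k$ do not depend on the field, which gives Item 2. Item 3 holds because $\B^g\subseteq\A^g$.
\end{proof}

\section{Lower bound for the lengths of Lie algebras}

We use Witt's formula, see \cite{Re}. The component of degree $j$ of the free Lie algebra on $g$ generators has dimension equal to $1/j$ times the number of strings of length $j$ in $g$ letters that are not proper powers. In particular, this dimension lies between $g^j/(2j)$ and $g^j/j$.

\begin{proposition}\label{lower}
For every $\T\in\A^g$ and $1\le i\le d$ one has
\[
m_i(\T)\ge\log_g i+\lambda(i)-4 .
\]
\end{proposition}
\begin{proof}
Put $s_k=kg^{-k}\sum_{j=1}^k g^j/j$. Then $s_1=1$ and $s_{k+1}=1+\frac{k+1}{gk}s_k$. Hence $s_2\le2$ and $s_3\le5/2$. For $k\ge3$ the inequality $s_k\le3$ implies $s_{k+1}\le1+\frac23\cdot3=3$. So $s_k\le3$ for all $k$.

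Suppose that $k=m_i(\T)$ is finite. By Witt's formula,
\[
i\le\dim\LL_k(\T)\le 3g^k/k .
\]
This first gives $1+\log_g i\le k+3\le4k$. Substituting back, we get
\[
g^k\ge \frac{ik}{3}\ge\frac{i\,(1+\log_g i)}{12}.
\]
Now take logarithms and use $\log_g12<4$.
\end{proof}

\section{Modules generated by short words}

\begin{definition}
Let $X_1,\ldots,X_g$ be linear operators on a space $V$. A vector $v\in V$ is {\em $h$-cyclic} for them if the vectors $X_{j_1}\cdots X_{j_k}v$ with $0\le k\le h$ span $V$.
\end{definition}

\begin{remark}\label{shift}
The span in this definition does not change if each $X_j$ is replaced by $\pm X_j+c_jI$ with $c_j\in\F$.
\end{remark}

For a positive integer $r$ we put
\begin{equation}\label{hs}
h(r)=\lceil\log_g r\rceil+1,\qquad s(r)=\lceil\log_g h(r)\rceil+1 .
\end{equation}
The next lemma says that one operator may be nilpotent of the very small index $s(r)$ with almost no loss in the speed of generation.

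\begin{lemma}\label{tree}
There are $r\times r$ matrices $X_1,\ldots,X_g$ which have an $h(r)$-cyclic vector and satisfy $X_1^{s(r)}=0$.
\end{lemma}
\begin{proof}
Write $h=h(r)$ and $s=s(r)$. Then $g^{h-1}\ge r$ and $g^s\ge2h$. Call a string in the letters $1,\ldots,g$ {\em admissible} if it does not contain $s$ consecutive letters $1$. In a string of length $h$ such a run can start in at most $h$ positions. So the number of admissible strings of length $h$ is at least
\[
g^h-hg^{h-s}\ge g^h/2\ge r .
\]
Let $W$ consist of the $r$ shortest admissible strings, including the empty one, with ties broken arbitrarily. All strings in $W$ have length at most $h$. If $j$ is a letter and $jw\in W$, then $w$ is admissible and shorter, so $w\in W$.

Index a basis $\{e_w\}$ of $\F^r$ by $W$. Put $X_je_w=e_{jw}$ if $jw\in W$, and $X_je_w=0$ otherwise. For $w=j_1\ldots j_k\in W$ we have $e_w=X_{j_1}\cdots X_{j_k}e_\varnothing$, so $e_\varnothing$ is $h$-cyclic. No string in $W$ begins with $s$ letters $1$, so $X_1^s=0$.
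\end{proof}

We need the same property for the dual module at the same time.

\begin{proposition}\label{twosided}
There are $r\times r$ matrices $N,B_2,\ldots,B_g$ with $N^{s(r)}=0$ such that each of the tuples
\[
(N,B_2,\ldots,B_g),\qquad (N^T,B_2^T,\ldots,B_g^T)
\]
has an $h(r)$-cyclic vector.
\end{proposition}
\begin{proof}
Take matrices $X_j$ and an $h(r)$-cyclic vector $v$ from Lemma \ref{tree}, and fix $N=X_1$. Every square matrix is similar to its transpose, so $N^T=QNQ^{-1}$ for an invertible matrix $Q$. In the affine space of all tuples $(B_2,\ldots,B_g)$ consider two conditions:
\begin{enumerate}
\item $v$ is $h(r)$-cyclic for $(N,B_2,\ldots,B_g)$;
\item $Qv$ is $h(r)$-cyclic for $(N^T,B_2^T,\ldots,B_g^T)$.
\end{enumerate}
The first holds for $B_j=X_j$, and the second holds for $B_j=(QX_jQ^{-1})^T$. Each of them says that a matrix with polynomial entries has rank $r$. Hence each is implied by the non-vanishing of a suitable minor, which is a non-zero polynomial. The product of these two minors is non-zero at some point, since $\F$ is infinite.
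\end{proof}

\section{Upper bound for the generic lengths of classical Lie algebras}

The following lemma provides the final doubling of the length.

\begin{lemma}\label{double}
Let $\A$ be simple, and let $\theta$ be an automorphism of $\A$ of order $2$. Denote by $\K$ and $\PP$ its eigenspaces for the eigenvalues $1$ and $-1$. Then $\A=\PP+[\PP,\PP]$.
\end{lemma}
\begin{proof}
We have $[\K,\PP]\subseteq\PP$ and $[\PP,\PP]\subseteq\K$. By the Jacobi identity, $[\K,[\PP,\PP]]\subseteq[\PP,\PP]$. So $\PP+[\PP,\PP]$ is a non-zero ideal.
\end{proof}

\begin{proposition}\label{deform}
Let $\A=\K\oplus\PP$ be as in Lemma \ref{double}, let $y_1,\ldots,y_g\in\K$, and let $h,s$ be positive integers. Suppose that $\PP=\PP_1\oplus\cdots\oplus\PP_q$, where every $\PP_t$ is invariant under all the operators $\ad y_j$, and that
\begin{enumerate}
\item[(i)] $(\ad y_1)^{2s-1}y_2=0$;
\item[(ii)] $(\ad y_1-c_t)^s\PP_t=0$ for some distinct non-zero scalars $c_1,\ldots,c_q$;
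\item[(iii)] each $\PP_t$ contains a vector $v_t$ which is $h$-cyclic for the restrictions of $\ad y_1,\ldots,\ad y_g$ to $\PP_t$.
\end{enumerate}
Then $l_g(\A)\le 2h+2(q+1)s$.
\end{proposition}
\begin{proof}
Consider the polynomials
\[
f_t(T)=T^{2s-1}\prod_{u\ne t}(T-c_u)^s,\qquad t=1,\ldots,q,
\]
of degree $(q+1)s-1$. By (i) and (ii), the operator $f_t(\ad y_1)$ annihilates $y_2$ and all $\PP_u$ with $u\ne t$. Its only eigenvalue on $\PP_t$ is $f_t(c_t)\ne0$. Hence there is $z_t\in\PP_t$ with $f_t(\ad y_1)z_t=v_t$.

For $\varepsilon\in\F$ define $\T_\varepsilon=(x_1,\ldots,x_g)$ by
\[
x_2=y_2+\varepsilon(z_1+\cdots+z_q),\qquad x_j=y_j\ \text{ for } j\ne2 .
\]
Then $f_t(\ad x_1)x_2=\varepsilon v_t$. Therefore
\begin{equation}\label{start}
v_1,\ldots,v_q\in\LL_{(q+1)s}(\T_\varepsilon)\qquad\text{for all }\varepsilon\ne0 .
\end{equation}

Put $K=h+(q+1)s$, and let $p_1(\varepsilon),\ldots,p_M(\varepsilon)$ be the list of all the elements
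\[
(\ad x_{j_1})\cdots(\ad x_{j_k})\,v_t,\qquad 0\le k\le h,\quad 1\le t\le q .
\]
They depend polynomially on $\varepsilon$. By \eqref{start} they belong to $\LL_K(\T_\varepsilon)$ when $\varepsilon\ne0$. By (iii) their values at $\varepsilon=0$ span $\PP$.

Form the matrix whose columns are the coordinates of all $p_a(\varepsilon)$ and all $[p_a(\varepsilon),p_b(\varepsilon)]$. By Lemma \ref{double} it has rank $d$ at $\varepsilon=0$. So one of its minors of order $d$ is a non-zero polynomial in $\varepsilon$, and the rank is $d$ also at some $\varepsilon\ne0$. For this $\varepsilon$ all the columns represent elements of $\LL_{2K}(\T_\varepsilon)$. Thus $l(\T_\varepsilon)\le2K$.
\end{proof}

\begin{remark}
The tuple $\T_0$ lies in $\K$ and does not generate $\A$. The condition (i) is what allows us to isolate the perturbation and divide by $\varepsilon$. This is the only reason for requiring a small nilpotency index in Section 4.
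\end{remark}

We index the split classical simple Lie algebras by a {\em parameter} $r$, one less than the rank:
\begin{equation}\label{series}
\mathfrak{sl}_{r+1},\quad \mathfrak{sp}_{2r+2},\quad \mathfrak{so}_{2r+3}\quad(r\ge1),\qquad \mathfrak{so}_{2r+2}\quad(r\ge2).
\end{equation}
Each has dimension at least $r^2$ and contains the earlier members of its series.

\begin{theorem}\label{classical}
Let $\A$ be one of the algebras \eqref{series}. Then
\[
l_g(\A)\le 2h(r)+14\,s(r).
\]
For $\A=\mathfrak{sl}_{r+1}$ one has $l_g(\A)\le2h(r)+6\,s(r)$.
\end{theorem}
\begin{proof}
Put $h=h(r)$, $s=s(r)$ and $V=\F^r$, and take $N,B_2,\ldots,B_g$ from Proposition \ref{twosided}. The matrix $(\ad N)^{2s-1}B_2$ is a linear combination of products $N^aB_2N^b$ with $a+b=2s-1$. In each of them $a\ge s$ or $b\ge s$. Hence
\begin{equation}\label{engel}
(\ad(I+N))^{2s-1}B_2=(\ad N)^{2s-1}B_2=0 .
\end{equation}
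We check the hypotheses of Proposition \ref{deform} in two cases.

1. Let $\A=\mathfrak{sl}(V\oplus\F)$, and let $\theta$ be the conjugation by $I\oplus(-1)$. Then $\PP$ consists of the off-diagonal blocks, so $\PP=\Hom(\F,V)\oplus\Hom(V,\F)$. The map
\[
D(X)=X\oplus(-\tr X)
\]
is an injective homomorphism $\mathfrak{gl}(V)\to\K$. The operator $\ad D(X)$ acts on the two summands of $\PP$ by the matrices $X+(\tr X)I$ and $-X^T-(\tr X)I$.

Put $y_1=D(I+N)$ and $y_j=D(B_j)$ for $j\ge2$. Condition (i) follows from \eqref{engel}. Since $\tr N=0$, condition (ii) holds with the scalars $\pm(r+1)$. Condition (iii) follows from Proposition \ref{twosided} and Remark \ref{shift}. Here $q=2$, which gives the bound $2h+6s$.

2. Let $\A$ be symplectic or orthogonal. Write its natural module as an orthogonal sum
\[
(V\oplus V^*)\oplus U ,
\]
where $V$ and $V^*$ are isotropic subspaces paired by the form. The space $U$ has a basis consisting of two isotropic vectors $u_1,u_{-1}$ paired by the form and, for $\mathfrak{so}_{2r+3}$ only, a non-isotropic vector $u_0$ orthogonal to both.

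Let $\theta$ be the conjugation by the isometry that equals $1$ on $V\oplus V^*$ and $-1$ on $U$. The elements of $\PP$ map each of these two subspaces into the other, and their two blocks are minus the adjoints of one another. So restriction to $U$ identifies $\PP$ with
\[
\Hom(U,V\oplus V^*)=\bigoplus_a\Hom(\F u_a,V)\ \oplus\ \bigoplus_a\Hom(\F u_a,V^*).
\]
There are $q=4$ or $q=6$ summands.

For $X\in\mathfrak{gl}(V)$ let $D(X)$ act as $X$ on $V$, as $-X^T$ on $V^*$, and as zero on $U$. This is again an injective homomorphism into $\K$. Let $H\in\K$ be zero on $V\oplus V^*$ and satisfy $Hu_a=3au_a$. It commutes with every $D(X)$. Put
\[
y_1=D(I+N)+H,\qquad y_j=D(B_j)\ \text{ for } j\ge2 .
\]
The actions on the summands of $\PP$ are as follows:
\[
\begin{array}{c|cc}
 & \ad y_1 & \ad y_j,\ j\ge2\\ \hline
\Hom(\F u_a,V) & (1-3a)I+N & B_j\\
\Hom(\F u_a,V^*) & (-1-3a)I-N^T & -B_j^T
\end{array}
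\]
For $a=\pm1$ the scalars $\pm1-3a$ are $\pm2,\pm4$, and for $a=0$ they are $\pm1$. They are distinct and non-zero, so (ii) holds. Condition (i) follows from \eqref{engel}, and (iii) follows from Proposition \ref{twosided} and Remark \ref{shift}. As $q\le6$, we get the bound $2h+14s$.
\end{proof}

\section{Generic lengths of simple Lie algebras}

We can now estimate the whole generic characteristic sequence. The case $i=d$ is \eqref{intro}.

\begin{theorem}\label{main}
Let $\A$ be a central simple Lie algebra of dimension $d$ over a field of characteristic zero, and let $g\ge2$. Then for all $1\le i\le d$
\[
\log_g i+\lambda(i)-4\ \le\ \mu_i(\A)\ \le\ \log_g i+14\,\lambda(i)+248 .
\]
If $\A$ is of classical type, then $248$ may be replaced by $62$.
\end{theorem}
\begin{proof}
The lower bound is Proposition \ref{lower}. For the upper bound we apply Item 2 of Lemma \ref{generic} repeatedly. Over the algebraic closure of $\F$ the algebra is split, and split simple algebras are defined over $\mathbb Q$. So we may assume that $\F=\mathbb C$.

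Every complex simple Lie algebra is generated by two elements \cite{Ku}. If $\A$ is exceptional, then Lemma \ref{nogap} gives $\mu_i(\A)\le i\le248$.

Let $\A$ be one of the algebras \eqref{series}, with parameter $r$. Put
\[
r'=\min\bigl\{r,\ \max\{2,\lceil\sqrt i\,\rceil\}\bigr\},
\]
and let $\B\subseteq\A$ be the member of the same series with parameter $r'$. Either $\B=\A$, or $\dim\B\ge r'^2\ge i$. In both cases Item 3 of Lemma \ref{generic} and Theorem \ref{classical} give
\[
\mu_i(\A)\le\mu_i(\B)\le l_g(\B)\le2h(r')+14\,s(r').
\]
Since $r'\le2\sqrt i$, formulas \eqref{hs} yield
\[
h(r')\le\tfrac12\log_g i+3\le3(1+\log_g i),\qquad s(r')\le\log_g h(r')+2\le\lambda(i)+4 .
\]
Hence $\mu_i(\A)\le\log_g i+14\lambda(i)+62$.
\end{proof}

The next corollary is the statement suggested by the computations in \cite{JC}.

\begin{corollary}\label{su}
Let $n\ge2$ and $d=n^2-1$. For all $\T\in\mathfrak{su}(n)^g$ outside a set of Lebesgue measure zero,
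\[
\log_g d+\lambda(d)-4\ \le\ l(\T)\ \le\ \log_g d+6\,\lambda(d)+22 .
\]
In particular, almost every pair has length $2\log_2n+\Theta(\log\log n)$ as $n\to\infty$.
\end{corollary}
\begin{proof}
The zero set of a non-zero real polynomial has measure zero, and the complexification of $\mathfrak{su}(n)$ is $\mathfrak{sl}_n(\mathbb C)$. By Lemma \ref{generic}, almost every tuple has length $l_g(\mathfrak{sl}_n(\mathbb C))$. For $r=n-1\le\sqrt d$ we have $h(r)\le\frac12\log_g d+2$ and $s(r)\le\lambda(d)+3$. It remains to apply Theorem \ref{classical} and Proposition \ref{lower}.
\end{proof}

The sum of the characteristic sequence has a geometric meaning. Let $G$ be a connected real Lie group whose Lie algebra is generated by $\T$. The span of $\T$, with any scalar product, defines a left-invariant Carnot--Carath\'eodory metric on $G$. By Mitchell's theorem \cite{Mi}, the Hausdorff dimension of this metric is
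\[
\sum_k k\bigl(\dim\LL_k(\T)-\dim\LL_{k-1}(\T)\bigr)=m_1(\T)+\cdots+m_d(\T).
\]

\begin{corollary}
Let $G$ be a compact connected simple Lie group of dimension $d$. For almost every $g$-tuple in its Lie algebra, this Hausdorff dimension lies between $d(\log_g d-6)$ and $d(\log_g d+14\lambda(d)+248)$.
\end{corollary}
\begin{proof}
The Lie algebra of $G$ is central simple. By Lemma \ref{generic}, almost every tuple has the characteristic sequence $(\mu_1,\ldots,\mu_d)$. Sum the estimates of Theorem \ref{main} and use $\log_g d!\ge d\log_g(d/e)\ge d(\log_g d-2)$.
\end{proof}

Our last example shows that the lower bound in Theorem \ref{main} is sharp up to an additive constant for all terms not exceeding $\log_g d-O(1)$.

\begin{example}
Let $\A$ be one of the algebras \eqref{series}, and let $h\ge1$ satisfy $4g^h\le r$. Take a space with basis vectors $e_u$ and $e'_v$, where $u$ and $v$ run over the strings of length at most $h$ in the letters $1,\ldots,g$, and identify $e'_\varnothing$ with $e_\varnothing$. Its dimension is less than $4g^h$. Define
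\[
X_je_{uj}=e_u,\qquad X_je'_v=e'_{jv}\quad(|u|,|v|<h),
\]
and let $X_j$ annihilate the other basis vectors. The coefficient of $e'_v$ in $X_{j_1}\cdots X_{j_k}e_u$ equals $1$ if $j_1\ldots j_k=vu$, and $0$ otherwise. So the associative words of length at most $2h$ in the $X_j$ are linearly independent.

The free Lie algebra embeds in the free associative algebra, and $\A$ contains a copy of $\mathfrak{gl}_r$. Hence, for $k\le2h$ and generic $\T$, the space $\LL_k(\T)$ has the same dimension as in the free Lie algebra.

Suppose that $\mu_i(\A)=j+1$ with $1\le j<2h$. Then Witt's formula gives $i>g^j/(2j)$. Since $2j\le3g^{j/2}$, we get $g^{j/2}<3i$, and so $j\le4(1+\log_g i)$. It follows that $g^j<8i(1+\log_g i)$, whence
\[
\mu_i(\A)\le\log_g i+\lambda(i)+4 .
\]
\end{example}

\begin{remark}
We have not determined the coefficient of $\lambda(d)$ in the generic length. The example suggests that it equals $1$. We also make no claim about the largest length of a generating set of a simple Lie algebra, which is the Lie analogue of the problem of Paz.
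\end{remark}

\end{document}
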